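\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\supp}{supp}

\title{Descent of integrability in Poisson and Dirac geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when the integrability of a Dirac structure passes to its Poisson quotient, and we identify the only obstruction. For a fibration $S\to M$ with connected fibers and $\dim M\geq 5$, it vanishes for all Poisson structures exactly when the cokernel of $\pi_2(S)\to\pi_2(M)$ has finite exponent. Among arbitrary surjective submersions, we characterize those along which integrability descends after every base change. We also determine which Poisson manifolds are quotients of integrable Dirac manifolds: all the regular ones are, but not all the locally integrable ones.
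\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many Poisson manifolds are given as the leaf space of the null foliation of a Dirac structure, and the Dirac structure is often the easier of the two to integrate. Its integrability does not always pass to the quotient, however. There are nonintegrable Poisson structures on $\Sp^2\times\R$ whose pullbacks to $\Sp^3\times \R$ by the Hopf map are integrable \cite{BIL}.

The general result on this problem is due to \'Alvarez \cite[Theorem 1.1]{Alv}, who extended the case of principal bundles treated by Bursztyn, Iglesias-Ponte and Lu \cite{BIL}. Let $q:S\to M$ be a surjective submersion, $\pi$ a Poisson structure on $M$ and $L=q^!(T^*M)$ the pullback Dirac structure. Then $\pi$ is integrable if and only if $L$ has a \emph{$q$-admissible} integration, that is, an integration $G$ together with a morphism $S\times_MS\to G$ which integrates the inclusion $\ker Tq\subset L$. The same holds for Lie algebroids. This criterion leaves three questions. What obstructs the existence of an admissible integration? For which $q$ can admissibility be dropped from the statement? And what does the integrability of $L$ alone say about $\pi$?

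The first question is answered in terms of the Weinstein groupoids $\G(L)$ and $\Sigma(M)=\G(T^*M)$, which are defined whether or not the structures are integrable (see Theorem \ref{obs} below).

\begin{thm}\label{mainA}
Let $q:S\to M$ be a surjective submersion with connected fibers, let $\pi$ be a Poisson structure on $M$ and let $L$ be its pullback. Let $\V\subset\G(L)$ be the normal subgroupoid generated by the loops in the fibers of $q$. Then $\G(L)/\V\cong q^!\Sigma(M)$, and the following are equivalent:
\begin{enumerate}
\item $(M,\pi)$ is integrable;
\item $L$ is integrable and the set of units is open in $\V$.
\end{enumerate}
In this case $\G(L)/\V$ is a $q$-admissible integration which maps to all the others.
\end{thm}

Our central result concerns the second question. We say that \emph{integrability descends along $q$} if every Lie algebroid $A$ over $M$ for which $q^!A$ is integrable is itself integrable. We say that it \emph{descends for Poisson structures} if this holds for cotangent Lie algebroids (see Theorems \ref{univ} and \ref{fib} below).

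\begin{thm}\label{mainB}
Let $q:S\to M$ be a surjective submersion.
\begin{enumerate}
\item[(a)] Suppose that $q$ is a Serre fibration with connected fibers and that $M$ is connected of dimension at least $5$. Then integrability descends along $q$ if and only if it descends for Poisson structures, if and only if the cokernel of $q_*:\pi_2(S)\to\pi_2(M)$ has finite exponent.
\item[(b)] With no hypothesis on $q$, integrability descends along every base change $N\times_MS\to N$ if and only if $q$ has bounded spherical index.
\end{enumerate}
\end{thm}

The condition in (b) is topological. It says that every $2$-sphere in $M$ lifts to $S$ after composition with a self-map of $\Sp^2$ of positive degree, with locally uniform control on the degree and the base point (Definition \ref{index}). The dimension bound in (a) is sharp, and Proposition \ref{low} gives the criterion for Poisson structures in dimensions $3$ and $4$ when the torsion of the cokernel has finite exponent. Neither the fibration hypothesis in (a) nor the base changes in (b) can be omitted (\S\ref{sub:exa}). For descent along a single submersion which is not a fibration, we obtain a sufficient condition but no characterization.

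For the third question, call a sphere in $M$ \emph{thin} with respect to an open cover if the induced cover of $\Sp^2$ has a refinement without triple intersections. In Section \ref{sec:quo} we prove the following.

\begin{thm}\label{mainC}
For a Poisson manifold $(M,\pi)$ the following are equivalent:
\begin{enumerate}
\item the pullback of $\pi$ along some surjective submersion with connected fibers is integrable;
\item the same holds with connected fibers of dimension two;
\item for some open cover of $M$, the monodromy of the thin spheres in the symplectic leaves is uniformly discrete.
\end{enumerate}
These conditions hold for every regular Poisson manifold. They fail for some Poisson structures on $\R^3$ which are integrable in a neighborhood of every point.
\end{thm}

Theorems \ref{mainA} and \ref{mainC} are also proved for arbitrary Lie algebroids.

The closest precedent for Theorem \ref{mainA} is due to Brahic and Fernandes \cite{BF}. For quotients by free and proper Hamiltonian actions of a connected Lie group $H$, they showed that the obstruction is carried by the images of $\pi_1(H)$ in $\G(L)$, so that it vanishes when $\pi_1(H)$ is finite. Brahic and Zhu \cite{BZ} obtained a homotopy exact sequence for Lie algebroid fibrations with a complete Ehresmann connection. For a general submersion the classes of vertical loops do not suffice and one needs their normal closure: in Example \ref{rp2} descent fails although the fundamental group of every fiber has order at most two. The case of simply connected fibers is the invariance of integrability under Ginzburg's weak Morita equivalences \cite{Gin}, proved in \cite{Alv}; see also \cite{CF2,GZ}. Finally, Androulidakis and Antonini \cite{AA} asked when the Weinstein groupoid of a transitive Lie algebroid is a quotient of a finite-dimensional Lie groupoid. They work over a fixed base, where this is not always possible. Our results show that it is possible for every regular Lie algebroid once the base is enlarged by two dimensions.

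\section{Preliminaries}

\subsection{Lie algebroids and their monodromy}
Manifolds are Hausdorff and second countable, with the exception of spaces of arrows. The following facts are from \cite{CF1}.

Let $A$ be a Lie algebroid over $M$. An \emph{$A$-path} is a Lie algebroid morphism $T[0,1]\to A$. An \emph{$A$-homotopy} is a morphism $T[0,1]^2\to A$ which vanishes on the vectors tangent to $\{0,1\}\times[0,1]$; it joins the paths on the other two sides. Both may be taken smooth, and reparametrization does not change the class of a path. The classes form a topological groupoid $\G(A)$, the \emph{Weinstein groupoid}, which is functorial in $A$. If $A$ is integrable, $\G(A)$ is its source-simply-connected integration. In particular, $\G(TM)$ is the fundamental groupoid of $M$.

Let $\Oo_x$ be the leaf through $x$, with its leaf topology. Let $\g_x$ be the isotropy Lie algebra and $G(\g_x)$ its simply connected Lie group. The \emph{monodromy homomorphism}
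\[ \partial_x:\pi_2(\Oo_x,x)\to G(\g_x) \]
is obtained by lifting the differential of a based sphere $[0,1]^2\to\Oo_x$ to a morphism $T[0,1]^2\to A$ which vanishes along three sides, and integrating the $\g_x$-path on the fourth side. It is therefore natural with respect to Lie algebroid morphisms. The exponential map is an injective homomorphism on the center $Z(\g_x)$, and the \emph{monodromy group} is
\[ \N_x(A)=\{v\in Z(\g_x):\exp v\in \operatorname{im}\partial_x\}. \]
Equivalently, it consists of the $v\in Z(\g_x)$ for which the constant $A$-path $v$ is $A$-homotopic to the zero path. We put $\N(A)=\bigcup_x\N_x(A)$. A subset of $A$ is \emph{uniformly discrete} if no sequence of its nonzero elements converges to a point of the zero section.

\begin{thm}[{\cite[Theorem 4.1]{CF1}}]\label{CF}
A Lie algebroid $A$ is integrable if and only if $\N(A)$ is uniformly discrete.
\end{thm}

For a transitive Lie algebroid this amounts to the discreteness of one group $\N_x(A)$.

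\subsection{Pullbacks}
Let $q:S\to M$ be a surjective submersion. For a smooth map $f:N\to M$ we write $f^*S=N\times_MS$. The \emph{pullback Lie algebroid} $q^!A=TS\times_{TM}A$ is a fiber product in the category of Lie algebroids \cite{HM}. If $K$ integrates $A$, then the pullback groupoid $q^!K=S\times_MK\times_MS$ integrates $q^!A$, and $(s,s')\mapsto(s,1_{q(s)},s')$ makes it $q$-admissible.

The leaves of $q^!A$ are the components of the manifolds $q^{-1}(\Oo)=\Oo\times_MS$. If $x=q(s)$, we identify $\g_x$ with the isotropy Lie algebra of $q^!A$ at $s$ by $v\mapsto(0,v)$. Naturality of $\partial$ (compare \cite[Proposition 4.5]{AG}) gives
\begin{equation}\label{nat}
\N_s(q^!A)=\big\{v\in Z(\g_x):\ \exp v\in\partial_x\big(q_*\pi_2(q^{-1}(\Oo_x),s)\big)\big\}\subset\N_x(A).
\end{equation}
Isotropy vectors $v_n$ at points $s_n$ converge to $0_s$ in $q^!A$ if and only if $s_n\to s$ and $v_n\to0_{q(s)}$ in $A$. Since $q$ has local sections, every convergent sequence in $M$ lifts to a convergent sequence in $S$.

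\subsection{Poisson and Dirac structures}
If a Dirac structure $L\subset TS\oplus T^*S$ is integrable, then $\G(L)$ has a unique closed multiplicative $2$-form $\omega_L$ such that
\begin{equation}\label{IM}
\omega_L(X+\alpha,Y)=\alpha(Y),\qquad X+\alpha\in L,\quad Y\in TS,
\end{equation}
and this makes it a presymplectic groupoid \cite{BCWZ}. For the graph of an integrable Poisson structure on $M$ we get the symplectic groupoid $(\Sigma(M),\omega_M)$. The map $(X,\alpha)\mapsto X+q^*\alpha$ identifies $q^!(T^*M)$ with the pullback Dirac structure.

We compute monodromy by the variation of symplectic areas \cite[Proposition 5]{CF2}. Suppose that an open union of leaves of a Poisson manifold has the form $W\times B$, with $B\subset\R^k$ open and symplectic leaves $(W\times\{t\},\omega_t)$. Then $\g_{(w,t)}=T^*_tB$ is abelian and, up to a sign convention,
\begin{equation}\label{area}
\partial_{(w,t)}[\sigma]=d_t\Big(\int_{\Sp^2}\sigma^*\omega_t\Big).
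\end{equation}

Throughout the paper $\omega_0$ is an area form on $\Sp^2$ of total area $1$, $\Bb\subset\R^k$ is the open unit ball ($k\geq1$), and $g\in C^\infty(\R^k)$ is positive on $\Bb$ and zero elsewhere. We shall use the following compactly supported form of a standard example \cite{CF2}.

\begin{exa}\label{shell}
The Poisson structure $\pi_g=g(t)\,\omega_0^{-1}$ on $\Sp^2\times\R^k$ has monodromy groups $\Z\,d(1/g)$ on $\Sp^2\times\Bb$, and its other leaves are points. The function $1/g$ on $\Bb$ is not constant and has a minimum, so some sequence of its regular points converges to a critical point. Hence $\pi_g$ is not integrable.
\end{exa}

\subsection{Submersions with connected fibers}
Our submersions need not have the homotopy lifting property. Two elementary lemmas take its place. A path is \emph{vertical} if it lies in a fiber, and two sections are \emph{vertically homotopic} if they are homotopic through sections.

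\begin{lem}\label{sec}
Let $\tau,\tau'$ be sections of a submersion defined near $x$. If $\tau(x)$ and $\tau'(x)$ lie in the same component of the fiber, then $\tau$ and $\tau'$ are vertically homotopic on a neighborhood of $x$.
\end{lem}

\begin{proof}
If both points lie in one submersion chart $U\times\R^k$, use the linear homotopy. In general, join them by a finite chain of points of the fiber in which consecutive points lie in such a chart. Choose a local section through each point and concatenate the homotopies.
\end{proof}

\begin{lem}\label{pi1}
Let $p:E\to X$ be a surjective submersion with connected fibers onto a simply connected manifold. Then $\pi_1(E)$ is generated by the conjugates of vertical loops by paths in $E$.
\end{lem}

\begin{proof}
The manifold $E$ is connected. Let $\hat E\to E$ be the connected covering which corresponds to the normal subgroup generated by these conjugates, and let $\hat p:\hat E\to X$ be its composite with $p$. Every lift of a vertical loop is closed. So each component of $\hat p^{-1}(x)$ maps bijectively onto $p^{-1}(x)$.

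Let $\hat X$ be the set of components of the fibers of $\hat p$. A local section of $\hat p$ induces a local section of $\hat X\to X$, and by Lemma \ref{sec} the set where two induced sections agree is open. Their images therefore form a basis of a topology for which $\hat X\to X$ is a local homeomorphism. In a submersion chart, $\hat E\to\hat X$ is $\hat p$ followed by an induced section. This map is thus continuous, and $\hat X$ is connected.

If $p$ has a section over a ball $U$, its lifts to $\hat E$ induce disjoint sections which exhaust $\hat X|_U$. So $\hat X\to X$ is a connected covering, hence a bijection. It follows that $\hat E\to E$ has one sheet.
\end{proof}

\section{Proof of the descent theorems}

\subsection{The obstruction}
We start with Lie algebroids and specialize to Dirac structures afterwards. A vertical path $c$ in $S$ defines the $q^!A$-path $(\dot c,0)$. Let $\M\subset\G(q^!A)$ be the set of classes of vertical loops. Let $\V$ be the bundle of groups generated by the conjugates $aba^{-1}$ with $b\in\M$ and $a\in\G(q^!A)$. The projection $q^!A\to A$ induces morphisms
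\[ Q:\G(q^!A)\to\G(A),\qquad \Theta=(\mathtt t,Q,\mathtt s):\G(q^!A)\to q^!\G(A), \]
where $\mathtt s$ and $\mathtt t$ denote the source and target maps.

\begin{thm}\label{obs}
Let $q:S\to M$ be a surjective submersion with connected fibers and let $A$ be a Lie algebroid over $M$. Then $\Theta$ is surjective with kernel $\V$, and the following are equivalent:
\begin{enumerate}
\item $A$ is integrable;
\item $q^!A$ is integrable and the set of units is open in $\V$.
\end{enumerate}
In this case $\V$ is an embedded Lie subgroupoid, and $\G(q^!A)/\V$ is a $q$-admissible integration through which the canonical morphism from $\G(q^!A)$ to any $q$-admissible integration factors. If $q$ is a Serre fibration, then $\V=\M$.
\end{thm}

\begin{proof}
\emph{Step 1: $\Theta$ is surjective.} Its image is a subgroupoid. It contains all the arrows $(s,1_{q(s)},s')$, because the fibers are connected. Every element of $\G(A)$ is a product of classes of $A$-paths $a$ whose base path $\gamma$ lies in the domain of a section $\tau$ of $q$. Such a path lifts to the $q^!A$-path $(\frac{d}{dt}(\tau\circ\gamma),a)$, which proves the claim.

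\emph{Step 2: $\ker\Theta=\V$.} Clearly $\V\subset\ker\Theta$. Let $(\dot c,a)$ represent an element of the kernel. Then $c$ is a loop at a point $s$, and there is an $A$-homotopy from $a$ to the zero path. Choose a smooth nondecreasing function $\beta:\R\to[0,1]$ which is $0$ near $(-\infty,0]$ and $1$ near $[1,\infty)$. Reparametrize the path by $\beta$ and the homotopy by $\beta\times\beta$. We obtain a morphism $h:T\R^2\to A$ over a map $\gamma:\R^2\to M$. It restricts to $a$ on the bottom side of the unit square and to the zero path at $q(s)$ on the other three sides.

Let $E=\gamma^*S$, with projections $p:E\to\R^2$ and $r:E\to S$. Then
\[ H=(Tr,\,h\circ Tp):TE\to q^!A \]
is a Lie algebroid morphism. The induced morphism $H_*:\G(TE)\to\G(q^!A)$ sends the vertical loops of $p$ into $\M$. Consider the loop in $E$ over the boundary of the unit square whose $S$-component is $c$ on the bottom side and the constant $s$ on the others. Its image under $H_*$ is the class of $(\dot c,a)$. By Lemma \ref{pi1} applied to $p$, this class belongs to $\V$.

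\emph{Step 3: the case of a Serre fibration.} Let $(\dot c,a)$ be any $q^!A$-path, extended to $\R$ by means of $\beta$, and put $E=(q\circ c)^*S$. As above we get a morphism $H:TE\to q^!A$. The conjugate by this path of a vertical loop at $c(0)$ lies in $H_*\pi_1(E,(1,c(1)))$. Since $E\to\R$ is a Serre fibration, every element of this fundamental group comes from the fiber over $1$. So $\M$ is invariant under conjugation and $\V=\M$.

\emph{Step 4: the equivalence.} Suppose that $A$ is integrable. Then $q^!A$ is integrable and $\Theta$ is the Lie groupoid morphism which integrates its identity map, so $\Theta$ is a local diffeomorphism. Its kernel $\V$ is therefore an embedded submanifold of dimension $\dim S$, and the units are open in it. Moreover, $\G(q^!A)/\V\cong q^!\G(A)$ is $q$-admissible.

Conversely, assume (2) and let $v_n\in\N_{x_n}(A)$ converge to $0_x$. Choose $s_n\to s$ with $q(s_n)=x_n$, and let $b_n$ be the class of the constant $q^!A$-path $v_n$ at $s_n$. Then $b_n\in\ker\Theta=\V$ and $b_n\to1_s$. For large $n$ the arrow $b_n$ is thus a unit, which means that $v_n\in\N_{s_n}(q^!A)$. By Theorem \ref{CF} for $q^!A$, we have $v_n=0$ for large $n$. By the same theorem, $A$ is integrable.

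\emph{Step 5: the universal property.} Let $G$ be a $q$-admissible integration. The composites
\[ \G(\ker Tq)\to\G(q^!A)\to G,\qquad \G(\ker Tq)\to S\times_MS\to G \]
integrate the same Lie algebroid morphism, so they agree. Hence the kernel of $\G(q^!A)\to G$ contains $\M$, and therefore $\V$.
\end{proof}

\begin{rema}
Step 5 does not use the integrability of $A$, and the units are open in the kernel of the local diffeomorphism $\G(q^!A)\to G$. So the existence of a $q$-admissible integration implies (2), and we recover the criterion of \cite{Alv} for connected fibers. For principal bundles with connected structure group, $\V=\M$ is the obstruction found in \cite{BF}.
\end{rema}

Theorem \ref{mainA} is the case $A=T^*M$. The symplectic form is recovered as follows.

\begin{coro}
Under the equivalent conditions of Theorem \ref{mainA}, the map $Q:\G(L)\to\Sigma(M)$ is a surjective submersion and $Q^*\omega_M=\omega_L$.
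\end{coro}

\begin{proof}
The map $Q$ is the surjective local diffeomorphism $\Theta$ followed by the projection $q^!\Sigma(M)\to\Sigma(M)$. The form $Q^*\omega_M$ is closed and multiplicative. It satisfies \eqref{IM}, since $Q^*\omega_M(X+q^*\alpha,Y)=\alpha(Tq(Y))$.
\end{proof}

\subsection{The case of arbitrary submersions}
In this subsection the fibers may be disconnected. Fix a base point $*\in\Sp^2$.

\begin{defi}\label{index}
Let $\sigma:\Sp^2\to M$ be smooth and let $s\in q^{-1}(\sigma(*))$. We denote by $d(\sigma,s)\in\{1,2,\dots,\infty\}$ the index of the image of
\[ \pi_2(\sigma^*S,(*,s))\to\pi_2(\Sp^2,*)=\Z. \]
We say that $q$ has \emph{bounded spherical index} if for every compact set $K\subset M$ there are a compact set $K'\subset S$ and an integer $d$ with the following property: every smooth $\sigma$ with $\sigma(*)\in K$ satisfies $d(\sigma,s)\leq d$ for some $s\in K'\cap q^{-1}(\sigma(*))$.
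\end{defi}

\begin{thm}\label{univ}
For a surjective submersion $q:S\to M$ the following are equivalent:
\begin{enumerate}
\item $q$ has bounded spherical index;
\item integrability descends along $f^*S\to N$ for every smooth map $f:N\to M$;
\item for every smooth map $f:N\to M$ with $\dim N=3$, every regular Poisson structure on $N$ whose pullback to $f^*S$ is integrable is itself integrable.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1), and let $A$ be a nonintegrable Lie algebroid over $N$. Choose nonzero $v_n\in\N_{y_n}(A)$ converging to $0_y$, and smooth based spheres $\sigma_n$ in $\Oo_{y_n}$ with $\partial[\sigma_n]=\exp v_n$. Apply (1) to the compact set formed by $f(y)$ and the points $f(y_n)$. After passing to a subsequence, we get points $s_n\to s$ over $f(y_n)$ for which the integers $d_n=d(f\circ\sigma_n,s_n)$ are bounded. The natural map from $(f\circ\sigma_n)^*S$ to the preimage of $\Oo_{y_n}$ in $f^*S$ covers $\sigma_n$. So, by \eqref{nat}, $d_nv_n$ lies in the monodromy group of the pullback of $A$ at $(y_n,s_n)$. These vectors are nonzero and converge to $0_{(y,s)}$, and the pullback is not integrable. This proves (2), which clearly implies (3).

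Suppose now that (1) fails for a compact set $K$. We construct a counterexample to (3).

\emph{Step 1: the spheres.} Exhaust $S$ by compact sets $K'_n$, each contained in the interior of the next. There are smooth spheres $\sigma_n$ with $x_n=\sigma_n(*)\in K$ such that
\begin{equation}\label{bad}
d(\sigma_n,s)>n\qquad\text{for all }s\in K'_n\cap q^{-1}(x_n).
\end{equation}
This remains true if $(\sigma_n)$ is replaced by a subsequence. Choose $\chi_n\in C^\infty(\R)$ supported in $(\frac1{n+1},\frac1n)$ and equal to $1$ on a nonempty open interval $I_n$. Passing to a subsequence, we may assume that the $x_n$ lie in one chart $\R^m\subset M$ and that $|x_n|\,\|\chi_n\|_{C^n}\leq2^{-n}$. Then $c=\sum_n\chi_nx_n$ is a smooth curve in $M$ which equals $x_n$ on $I_n$.

\emph{Step 2: the Poisson manifold.} Let $D$ be a small open disc around $*$, and let $\kappa:\Sp^2\to\Sp^2$ be a smooth map of degree one with $\kappa(D)=\{*\}$. Let $\eta$ be a nonnegative $2$-form on $\Sp^2$ which vanishes on $D$ and has integral $1$. Consider the open set
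\[ N=(D\times\R)\cup\bigcup_n(\Sp^2\times I_n)\subset\Sp^2\times\R. \]
Define a map $f:N\to M$ and symplectic forms on the slices $t=\text{const}$ by
\begin{align*}
f(z,t)&=c(t), & \omega_t&=\omega_0 &&\text{on }D\times\R,\\
f(z,t)&=\sigma_n(\kappa(z)), & \omega_t&=\omega_0+\tfrac tn\,\eta &&\text{on }\Sp^2\times I_n.
\end{align*}
The formulas agree on the overlaps, so $f$ is smooth and $N$ is a regular Poisson manifold. By \eqref{area}, its monodromy groups on $\Sp^2\times I_n$ are $\frac1n\Z\,dt$. The other leaves are discs and have no monodromy. Since the intervals $I_n$ converge to $0$ and $(*,0)\in N$, this Poisson structure is not integrable.

\emph{Step 3: the pullback is integrable.} Otherwise there are monodromy vectors $\frac{k_j}{n_j}dt$, with $k_j\in\Z\setminus\{0\}$, at points $(z_j,t_j,s_j)\in f^*S$ with $t_j\in I_{n_j}$, which converge to the zero vector at some $(z,t,s)\in f^*S$. Then $n_j\to\infty$, so $t=0$ and hence $z\in D$. For large $j$ we thus have $z_j\in D$ and $s_j\in K'_{n_j}\cap q^{-1}(x_{n_j})$.

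The preimage in $f^*S$ of the leaf $\Sp^2\times\{t_j\}$ is $(\sigma_{n_j}\circ\kappa)^*S$. By \eqref{nat} it contains a sphere based at $(z_j,s_j)$ which has degree $\pm k_j$ over $\Sp^2$. Its image under $\kappa\times\mathrm{id}$ is a sphere of the same degree in $\sigma_{n_j}^*S$, based at $(*,s_j)$. Now \eqref{bad} gives $|k_j|>n_j$, a contradiction.
\end{proof}

\subsection{The case of fibrations}
Let $M$ be connected and let the surjective submersion $q$ be a Serre fibration with connected fibers. Put
\[ C(q)=\pi_2(M,x)/q_*\pi_2(S,s),\qquad x=q(s). \]
The \emph{order} of a sphere in $M$ is the order of its class in $C(q)$. Paths in $M$ lift and the fibers are connected, so the order depends only on the free homotopy class. By naturality of the homotopy exact sequence, $d(\sigma,s)$ is the order of $\sigma$. For the same reason, if $\Oo$ is a leaf through $x$, then
\begin{equation}\label{ker}
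q_*\pi_2(q^{-1}(\Oo),s)=\ker\big(\pi_2(\Oo,x)\to C(q)\big).
\end{equation}

\begin{thm}\label{fib}
Consider the following conditions:
\begin{enumerate}
\item $C(q)$ has finite exponent;
\item integrability descends along $q$;
\item integrability descends along $q$ for Poisson structures.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$, and all three are equivalent if $\dim M\geq5$.
\end{thm}

For $(3)\Rightarrow(1)$ we must build a Poisson structure on $M$ itself out of infinitely many pieces. The pieces have to be small and to have small monodromy. Rescaling does not achieve this, because it makes the monodromy large. We use magnetic terms on $T^*\Sp^2$ instead, together with a radial compression of the kind used by Cavalcanti and M\u{a}rcu\c{t} \cite{CM} to obtain compact supports. Let $W\subset T^*\Sp^2$ be the open unit disc bundle.

\begin{lem}\label{model}
For every $\epsilon>0$ there are Poisson structures $\pi_\lambda$, $\lambda>0$, on $T^*\Sp^2\times\R^k$ such that:
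\begin{enumerate}
\item $\pi_\lambda$ vanishes outside $W\times\Bb$ and tends to $0$ in the $C^\infty$ topology as $\lambda\to0$;
\item for $t\in\Bb$, the slice $W\times\{t\}$ is a symplectic leaf, in which the zero section has area $\epsilon t_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p:T^*\Sp^2\to\Sp^2$ be the projection. For $\mu>0$ and $c\in\R$, the form $\mu^{-1}\omega_{\rm can}+c\,p^*\omega_0$ is symplectic and gives the zero section area $c$. In canonical coordinates one sees that its inverse is $\mu P_1+c\mu^2P_2$. Here $P_1$ is the canonical Poisson bivector, and $P_2$ is a bivector, independent of $\mu$ and $c$, which is tangent to the fibers and constant on each of them.

The bivector $P_i$ is homogeneous of degree $-i$ under dilations of the fibers. Write the complement of the zero section as $Y\times(0,\infty)$, where $Y$ is the unit circle bundle and $R$ is the radial coordinate. Then
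\[ P_i=R^{-i}(\Lambda_i+R\,\partial_R\wedge X_i), \]
with $\Lambda_i$ a bivector field and $X_i$ a vector field on $Y$. Consider the diffeomorphism $\phi:W\to T^*\Sp^2$ given by $\phi(\xi)=e^{1/(1-|\xi|^2)}\xi$. In terms of $r=|\xi|$ we have
\[ \phi^*(R^{-1})=r^{-1}e^{-1/(1-r^2)},\qquad \phi^*(R\,\partial_R)=\frac{r(1-r^2)^2}{1+r^4}\,\partial_r. \]
So $\phi^*P_i$ is flat along $r=1$, and it extends by zero to a smooth bivector field $\Pi_i$ on $T^*\Sp^2$. Put
\[ \pi_\lambda=\lambda g(t)\,\Pi_1+\epsilon t_1\,\lambda^2g(t)^2\,\Pi_2. \]
This satisfies (1). For $t\in\Bb$ it is the inverse, on $W\times\{t\}$, of the pullback by $\phi$ of the form above with $\mu=\lambda g(t)$ and $c=\epsilon t_1$. Hence it is Poisson and satisfies (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{fib}]
Every compact subset of $M$ is contained in the image of a compact subset of $S$. So (1) implies that $q$ has bounded spherical index, and Theorem \ref{univ} gives (2), which implies (3). Suppose now that $\dim M=4+k$ with $k\geq1$ and that (1) fails. Fix a Riemannian metric on $M$ and a point $x$.

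\emph{Step 1: disjoint spheres.} We construct embedded spheres $\Sigma_j$, $j\geq1$, with pairwise disjoint compact tubular neighborhoods $T_j\not\ni x$, such that $\Sigma_j$ has trivial normal bundle, has order $m_j\geq j$ (possibly infinite), and contains a point $y_j$ at distance less than $1/j$ from $x$.

Given $T_1,\dots,T_{j-1}$, let $M'$ be the complement of these sets and of $x$. The point $x$ and the spheres $\Sigma_i$ have codimension at least $3$, so $M'$ is connected and $\pi_2(M')\to\pi_2(M)$ is onto. Choose $y_j\in M'$ at distance less than $1/j$ from $x$. Since (1) fails, there is $a\in\pi_2(M,y_j)$ such that $2a$ has order at least $j$. As $\dim M\geq5$, the class $2a$ is represented by an embedded sphere $\Sigma_j\subset M'$ through $y_j$. Its normal bundle has rank at least $3$ and second Stiefel--Whitney number $\langle w_2(M),2a\rangle=0$, so it is trivial.

The bundle $T^*\Sp^2\oplus\R^k$ is also trivial, and we identify it isometrically with the normal bundle. The exponential map then identifies a small tubular neighborhood $T_j\subset M'$ with a neighborhood of $\Sp^2\times\{0\}$ in $T^*\Sp^2\times\R^k$. Let $u_j$ be the function on $T_j$ given by the first coordinate of $\R^k$. We have $|du_j|=1$ along $\Sigma_j$, so we can choose $T_j$ with $\frac12\leq|du_j|\leq2$ throughout.

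\emph{Step 2: the Poisson structure.} Choose $\delta_j>0$ such that the closure of the dilated set $O_j=\delta_j\cdot(W\times\Bb)$ lies in the interior of $T_j$. Transport the structure $\pi_\lambda$ of Lemma \ref{model}, with $\epsilon=\delta_j/j$, by this dilation and extend it by zero to $M$. Choose $\lambda$ so that the result $\pi^{(j)}$ has $C^j$-norm at most $2^{-j}$.

The series $\pi=\sum_j\pi^{(j)}$ converges with all its derivatives. Its partial sums are Poisson because the supports are disjoint, so $\pi$ is Poisson. It vanishes outside $\bigcup_jO_j$, and each $O_j$ is a union of leaves. In these leaves $\pi_2$ is generated by a sphere homotopic in $M$ to $\Sigma_j$, of symplectic area $u_j/j$.

\emph{Step 3: monodromy.} By \eqref{area}, the monodromy groups of $\pi$ on $O_j$ are $\frac1j\Z\,du_j$. The nonzero covectors $\frac1jdu_j|_{y_j}$ converge to $0_x$, so $\pi$ is not integrable. By \eqref{nat} and \eqref{ker}, the monodromy groups of the pullback over $O_j$ are $\frac{m_j}j\Z\,du_j$ if $m_j$ is finite and zero otherwise. They vanish at all other points. Their nonzero elements thus have norm at least $\frac12$, and the pullback is integrable. So (3) fails.
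\end{proof}

In lower dimensions only some spheres can occur in symplectic leaves, and the criterion changes accordingly.

\begin{prop}\label{low}
Suppose that $\dim M\in\{3,4\}$ and that the torsion subgroup of $C(q)$ has finite exponent $e$. Then integrability descends along $q$ for Poisson structures if and only if every embedded sphere in $M$ with trivial normal bundle has finite order.
\end{prop}

\begin{proof}
If such a sphere has infinite order, put the structure $\pi_g$ of Example \ref{shell} on a tubular neighborhood and extend it by zero. It is not integrable, while its pullback has no monodromy by \eqref{nat} and \eqref{ker}.

Conversely, suppose that all these spheres have finite order, and let $\pi$ be a Poisson structure with integrable pullback $L$. If $\N_x(T^*M)\neq0$, then $\pi_2(\Oo_x)\neq0$ and $Z(\g_x)\neq0$. The leaf is then neither a point nor open, so it is an oriented surface, hence an embedded sphere. The Lie algebra $\g_x$ has dimension at most $2$ and nonzero center, so it is abelian. The conormal bundle of $\Oo_x$ is the bundle of isotropy Lie algebras. Since they are abelian, the adjoint representation gives it a flat connection, and it is trivial. Thus $\Oo_x$ has order dividing $e$.

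It follows that $e\,\N_{q(s)}(T^*M)\subset\N_s(L)$ for all $s\in S$. Since $\N(L)$ is uniformly discrete, so is $\N(T^*M)$.
\end{proof}

\subsection{Some consequences and examples}\label{sub:exa}
For a principal bundle with connected structure group $H$, the group $C(q)$ is isomorphic to the kernel of $\pi_1(H)\to\pi_1(S)$, which is finitely generated. Theorem \ref{fib} therefore gives the following.

\begin{coro}
Let $q:S\to M$ be a principal $H$-bundle, with $H$ and $M$ connected. If $\pi_1(H)\to\pi_1(S)$ has finite kernel, then integrability descends along $q$. If the kernel is infinite and $\dim M\geq5$, then $M$ has a nonintegrable Poisson structure with integrable pullback. \qed
\end{coro}

The next three examples show that the hypotheses of our theorems are needed.

\begin{exa}
For the Hopf fibration $\Sp^5\to\mathbb{CP}^2$ we have $C(q)=\Z$. An embedded sphere in $\mathbb{CP}^2$ with trivial normal bundle has self-intersection zero, so it is null-homotopic. By Proposition \ref{low}, integrability descends for Poisson structures. Hence Theorem \ref{mainB}(a) fails in dimension $4$.
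\end{exa}

\begin{exa}\label{rp2}
Identify $\R^3\setminus\{0\}$ with $\Sp^2\times\R$ and regard $\pi_g$ as a nonintegrable Poisson structure on $M=\R^3$. Let $b:\mathbb T^2\to\Sp^2$ be a double covering branched at four points. Let $D_1,\dots,D_4$ be small open discs around these points, and let $Z$ be their complement. Since $Z$ has the homotopy type of a graph, there is a continuous map $u:b^{-1}(Z)\to\Sp^2\subset\R^3$ which changes sign under the deck transformation. Let $S$ be the complement in $\R^3\times\mathbb{RP}^2$ of the compact set
\[ \big\{\big((b(w),t),[y]\big):\ w\in b^{-1}(Z),\ |t|\leq1,\ \langle y,u(w)\rangle=0\big\}. \]
Every fiber of the projection $q:S\to\R^3$ is $\mathbb{RP}^2$ or $\R^2$.

For $|t|<1$, a sphere in $q^{-1}(\Sp^2\times\{t\})$ has the form $((\sigma,t),[y])$ with $\sigma,y:\Sp^2\to\Sp^2$ continuous. Over $\sigma^{-1}(Z)$ we lift $\sigma$ to $\mathbb T^2$ by choosing the preimage $w$ with $\langle y,u(w)\rangle>0$. Collapse each of the discs $\overline{D}_i$ and $b^{-1}(\overline D_i)$ to a point; the collapsing maps are homotopy equivalences. After this, the lift extends continuously to all of $\Sp^2$. Since $\pi_2(\mathbb T^2)=0$, the map $\sigma$ has degree zero. By \eqref{nat}, the pullback $L$ of $\pi_g$ has no monodromy and is integrable.

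So descent fails, although $\pi_2(M)=0$ and all the fibers have finite fundamental group. Products with $\R^k$ give the same in higher dimensions. Moreover, the continuous morphism $\G(L)\to\G(T\mathbb{RP}^2)$ sends every element of $\M$ which is not a unit to a noncontractible loop. Hence the units are open in $\M$, and $\V$ cannot be replaced by $\M$ in Theorem \ref{obs}.
\end{exa}

\begin{exa}
Let $M=\Sp^2\times\R^k$ and $\Sigma=\Sp^2\times\{0\}$. Pull back the tautological complex line bundle from $\Sp^2$ to $M$, and let $S$ be the complement of the zero vectors over $\Sigma$. Since $q^{-1}(\Sigma)\simeq\Sp^3$, the submersion $q:S\to M$ does not have bounded spherical index. Nevertheless, integrability descends along $q$.

Indeed, suppose that $q^!A$ is integrable and that nonzero vectors $v_n\in\N_{x_n}(A)$ converge to $0_x$. Choose $z\in\Sigma$ different from $x$ and from all the $x_n$. The line bundle has a section whose only zero on $\Sigma$ is $z$, so $q$ has a section $\tau$ over $M\setminus\{z\}$. If $\Oo_{x_n}$ misses $z$ or has dimension at least $3$, then every class in $\pi_2(\Oo_{x_n},x_n)$ is represented away from $z$, and $v_n\in\N_{\tau(x_n)}(q^!A)$. This can happen for only finitely many $n$.

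So almost all the $x_n$ lie in $\Oo_z$, which is a surface with $\pi_2\neq0$. It is therefore compact, it contains $x$, and $\pi_2(\Oo_z)\cong\Z$. The transitive Lie algebroid $A|_{\Oo_z}$ has cyclic, hence discrete, monodromy groups. It is thus integrable, which contradicts $v_n\to0_x$.
\end{exa}

\section{Quotients of integrable Dirac structures}\label{sec:quo}

We now fix the Lie algebroid and let the submersion vary.

\subsection{Thin spheres and the general criterion}
The following notion is a version, for open covers, of having small Urysohn $1$-width \cite{Gro}.

\begin{defi}
Let $\U$ be an open cover of $M$. A continuous map $f:X\to M$ from a manifold is \emph{$\U$-thin} if $X$ has an open cover $\{V_a\}$ such that no point lies in three of the $V_a$ and each $f(V_a)$ lies in a member of $\U$. For a Lie algebroid $A$ over $M$, we let $\N^\U_x(A)$ be the set of $v\in Z(\g_x)$ such that $\exp v=\partial_x[\sigma]$ for some based sphere $\sigma$ in $\Oo_x$ which is $\U$-thin as a map to $M$.
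\end{defi}

\begin{thm}\label{thin}
For a Lie algebroid $A$ over $M$ the following are equivalent:
\begin{enumerate}
\item $q^!A$ is integrable for some surjective submersion $q:S\to M$ with connected fibers;
\item the same holds with connected fibers of dimension two;
\item $\N^\U(A)=\bigcup_x\N_x^\U(A)$ is uniformly discrete for some open cover $\U$ of $M$.
\end{enumerate}
In this case $\G(A)$ is a quotient of the Lie groupoid $\G(q^!A)$.
\end{thm}

The proof rests on two lemmas. The first says that sufficiently thin spheres always lift; it is a nerve argument in the style of Michael's selection theorem \cite{Mic}. The second provides submersions for which only thin spheres lift.

\begin{lem}\label{lift}
Let $q:S\to M$ be a surjective submersion with connected fibers. There is an open cover $\U$ of $M$ such that every $\U$-thin map lifts continuously to $S$.
\end{lem}

\begin{proof}
Choose a locally finite open cover $\{W_i\}$ with sections $\tau_i:W_i\to S$, and an open cover $\{W_i'\}$ with $\overline{W'_i}\subset W_i$. For $x\in M$, let $I(x)$ be the finite set of indices $i$ with $x\in\overline{W_i'}$, and choose $i(x)$ with $x\in W'_{i(x)}$. By Lemma \ref{sec}, $x$ has an open neighborhood $U_x\subset W'_{i(x)}$ on which the sections $\tau_i$, $i\in I(x)$, are defined and vertically homotopic. We may assume that $U_x$ misses $W_j'$ for all $j\notin I(x)$. If $U_x$ meets $U_y$, then $i(y)\in I(x)$, so $\tau_{i(x)}$ and $\tau_{i(y)}$ are vertically homotopic on $U_x\cap U_y$. Put $\U=\{U_x\}$.

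Let $f:X\to M$ be $\U$-thin, with cover $\{V_a\}$ indexed by a totally ordered set and $f(V_a)\subset U_{x_a}$. Write $\tau_a=\tau_{i(x_a)}$. For $a<b$, choose a vertical homotopy $h_{ab}$ from $\tau_a$ to $\tau_b$ over $U_{x_a}\cap U_{x_b}$. Let $\{\rho_a\}$ be a partition of unity subordinate to $\{V_a\}$, and define
\[ \tilde f(z)=\begin{cases}\tau_a(f(z))&\text{if }\rho_a(z)=1,\\ h_{ab}(f(z),\rho_b(z))&\text{if }z\in\supp\rho_a\cap\supp\rho_b,\ a<b.\end{cases} \]
There are no triple intersections, so these closed sets form a locally finite cover of $X$ and the formulas agree on the overlaps. Thus $\tilde f$ is a continuous lift of $f$.
\end{proof}

\begin{lem}\label{surface}
For every open cover $\U$ of $M$ there is a $\U$-thin surjective submersion $q:S\to M$ whose fibers are connected surfaces.
\end{lem}

\begin{proof}
Choose a countable, locally finite refinement $\{U_i\}$ by relatively compact open sets. Consider the graph with a vertex for each $i$ and an edge $ij$ whenever $i<j$ and $U_i\cap U_j\neq\emptyset$. It is countable and locally finite, and we thicken it to an open surface $Y$. This surface is covered by pairwise disjoint open discs $D_i$ and pairwise disjoint open bands $B_{ij}$, where $B_{ij}$ meets $D_i$ and $D_j$ and no other disc. Let
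\[ S=\bigcup_i\,(U_i\times D_i)\ \cup\ \bigcup_{ij}\big((U_i\cap U_j)\times B_{ij}\big)\subset M\times Y. \]
This set is open, so the projection $q:S\to M$ is a surjective submersion. The fiber over $x$ is the union of the discs $D_i$ with $x\in U_i$ and of a band between each two of them, so it is connected. The open sets in the displayed union have no triple intersections, so $q$ is $\U$-thin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thin}]
Assume (1) and take $\U$ from Lemma \ref{lift}. A $\U$-thin based sphere $\sigma$ in $\Oo_x$ lifts to $S$, and hence to $q^{-1}(\Oo_x)=\Oo_x\times_MS$. Moving the base point of the lift along a vertical path, we see that $[\sigma]\in q_*\pi_2(q^{-1}(\Oo_x),s)$ for every $s\in q^{-1}(x)$. By \eqref{nat}, $\N^\U_{q(s)}(A)\subset\N_s(q^!A)$ for all $s$. Convergent sequences in $M$ lift to $S$, so Theorem \ref{CF} gives (3).

Assume (3) and take $q$ from Lemma \ref{surface}. Since $q$ is $\U$-thin, so is the projection of every sphere in $S$. By \eqref{nat}, $\N_s(q^!A)\subset\N_{q(s)}^\U(A)$ for all $s$, and Theorem \ref{CF} gives (2). Clearly (2) implies (1). The last assertion follows from the surjectivity of $\Theta$ in Theorem \ref{obs}.
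\end{proof}

\subsection{Regular Lie algebroids and Poisson manifolds}

\begin{thm}\label{reg}
Every Lie algebroid whose anchor has constant rank satisfies the conditions of Theorem \ref{thin}. The submersion can be chosen to depend only on the foliation by leaves, and so that $q^!A$ has no monodromy.
\end{thm}

\begin{proof}
By the previous proof, it suffices to find an open cover $\U$ for which all the $\U$-thin spheres in the leaves are null-homotopic in their leaves.

Give $M$ a complete Riemannian metric and the leaves the induced metrics. Let $\iota(y)$ be the injectivity radius of $\Oo_y$ at $y$. The leafwise exponential map is smooth in the base point and short leafwise geodesics stay in a plaque, so $\iota$ is locally bounded away from zero on $M$. We can therefore cover $M$ by foliation charts in which each plaque $P$ is a disc whose diameter, measured in its leaf, is less than $\iota(y)$ for all $y\in P$. Let $\U$ be this cover. If two maps into a leaf take their values at each point in a common plaque, then they are homotopic along minimizing geodesics.

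Let $\sigma:\Sp^2\to\Oo$ be $\U$-thin, with cover $\{V_a\}$. Passing to components and then to a subcover, we may assume that the $V_a$ are connected and finite in number. Each $\sigma(V_a)$ then lies in a plaque $P_a$. The nerve $\Gamma$ of $\{V_a\}$ is a graph, and a partition of unity gives a map $\rho:\Sp^2\to\Gamma$. Define $h:\Gamma\to\Oo$ by sending the vertex $a$ to a point of $P_a$ and the edge $ab$ to a path in the connected set $P_a\cup P_b$.

If $\rho(z)$ is the vertex $a$, then $\sigma(z)$ and $h(\rho(z))$ both lie in $P_a$. If $\rho(z)$ is interior to the edge $ab$, then $\sigma(z)\in P_a\cap P_b$ and $h(\rho(z))\in P_a\cup P_b$. So $\sigma$ is homotopic to $h\circ\rho$, which is null-homotopic because $\pi_2(\Gamma)=0$.
\end{proof}

For Poisson manifolds, the Dirac structure and its integration can be made explicit.

\begin{prop}
Let $(M,\pi)$ be a regular Poisson manifold. There are a surjective submersion $q:S\to M$ with connected two-dimensional fibers and a form $\theta\in\Omega^1(S)$ such that the pullback of $\pi$ is
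\[ L=\{X+i_Xd\theta+\alpha:\ X\in T\F,\ \alpha\in\nu^*\}. \]
Here $\F$ is the pullback of the symplectic foliation and $\nu^*$ is its conormal bundle. Consequently, $\G(L)$ is the semidirect product $\G(T\F)\ltimes\nu^*$ defined by the linear holonomy, and $\Sigma(M)$ is a quotient of this Lie groupoid.
\end{prop}

\begin{proof}
The leafwise de Rham complex is a fine resolution of the sheaf of functions which are locally constant along the leaves. So the class of the leafwise symplectic form is represented by an alternating \v{C}ech $2$-cocycle on some open cover $\U$. Take $q$ from Lemma \ref{surface}. The pullback of this class is represented on a cover of $S$ without triple intersections, so it vanishes. Hence the leafwise presymplectic form of $L$ has a leafwise primitive, which we extend to a $1$-form $\theta$ on $S$.

A regular Dirac structure is determined by its foliation and its leafwise form, which gives the formula for $L$. The gauge transformation by $d\theta$ is a Lie algebroid isomorphism from $T\F\oplus\nu^*$ to $L$. The former is the semidirect product defined by the Bott connection, and its source-simply-connected integration is $\G(T\F)\ltimes\nu^*$; see \cite[\S8]{BCWZ}. The last assertion follows from Theorem \ref{obs}.
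\end{proof}

A sphere contained in one member of $\U$ is $\U$-thin. So a Lie algebroid which satisfies the conditions of Theorem \ref{thin} is integrable in a neighborhood of each point. The converse is false, and the following example completes the proof of Theorem \ref{mainC}.

\begin{exa}
Let $R_j\subset\R^2$ be disjoint closed squares which converge to the origin. Embed $\Sp^2\times\R$ as an open subset of $[0,1]\times R_j$, in such a way that each sphere $\Sp^2\times\{t\}$ has diameter at least $\frac12$. Put the Poisson structure $\lambda_j\pi_g$ on this subset and extend it by zero. If the numbers $\lambda_j>0$ decrease fast enough, the sum is a smooth Poisson structure $\pi$ on $\R^3$.

On an open ball of diameter less than $\frac12$, the leaves of $\pi$ are points and proper open subsets of spheres. They have $\pi_2=0$, so $\pi$ is integrable on the ball.

Now let $\U$ be any open cover of $\R^3$. There are open intervals $J_a$ without triple intersections which cover $[0,1]$, and a number $\delta>0$, such that each $J_a\times(-\delta,\delta)^2$ lies in a member of $\U$. Choose $j$ with $R_j\subset(-\delta,\delta)^2$. Every sphere in $[0,1]\times R_j$ is then $\U$-thin. So $\N^\U(T^*\R^3)$ contains all the monodromy of $\lambda_j\pi_g$, which is not uniformly discrete by Example \ref{shell}. By Theorem \ref{thin}, no pullback of $\pi$ along a surjective submersion with connected fibers is integrable.
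\end{exa}

\begin{thebibliography}{99}

\bibitem{Alv} D.~\'Alvarez, \emph{Integrability of quotients in Poisson and Dirac geometry}, Pacific J. Math. 311 (2021); arXiv:1910.06164.

\bibitem{AA} I.~Androulidakis and P.~Antonini, \emph{Integrable lifts for transitive Lie algebroids}, arXiv:1707.04855.

\bibitem{AG} P.~Antonini and A.~Giannotta, \emph{On the equivalence of the integrability obstructions for transitive Lie algebroids}, arXiv:2604.01839.

\bibitem{BF} O.~Brahic and R.~L.~Fernandes, \emph{Integrability and reduction of Hamiltonian actions on Dirac manifolds}, Indag. Math. 25 (2014); arXiv:1311.7398.

\bibitem{BZ} O.~Brahic and C.~Zhu, \emph{Lie algebroid fibrations}, Adv. Math. 226 (2011); arXiv:1001.4904.

\bibitem{BCWZ} H.~Bursztyn, M.~Crainic, A.~Weinstein and C.~Zhu, \emph{Integration of twisted Dirac brackets}, Duke Math. J. 123 (2004), 549--607.

\bibitem{BIL} H.~Bursztyn, D.~Iglesias-Ponte and J.-H.~Lu, \emph{Dirac geometry and integration of Poisson homogeneous spaces}, arXiv:1905.11453.

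\bibitem{CM} G.~R.~Cavalcanti and I.~M\u{a}rcu\c{t}, \emph{Poisson structures with compact support}, preprint (2022).

\bibitem{CF1} M.~Crainic and R.~L.~Fernandes, \emph{Integrability of Lie brackets}, Ann. of Math. 157 (2003), 575--620.

\bibitem{CF2} M.~Crainic and R.~L.~Fernandes, \emph{Integrability of Poisson brackets}, J. Differential Geom. 66 (2004), 71--137.

\bibitem{GZ} A.~Garmendia and M.~Zambon, \emph{Hausdorff Morita equivalence of singular foliations}, arXiv:1803.00896.

\bibitem{Gin} V.~L.~Ginzburg, \emph{Grothendieck groups of Poisson vector bundles}, J. Symplectic Geom. 1 (2001), 121--169.

\bibitem{Gro} M.~Gromov, \emph{Width and related invariants of Riemannian manifolds}, Ast\'erisque 163--164 (1988), 93--109.

\bibitem{HM} P.~J.~Higgins and K.~Mackenzie, \emph{Algebraic constructions in the category of Lie algebroids}, J. Algebra 129 (1990), 194--230.

\bibitem{Mic} E.~Michael, \emph{Continuous selections II}, Ann. of Math. 64 (1956), 562--580.

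\end{thebibliography}

\end{document}
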